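# Free energy and glass transition of the multimode Dicke and quantum Hopfield models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Dicke model of $N$ two-level atoms coupled at random to $M=\alpha N$ cavity modes, together with its high-frequency limit, the Hopfield model in a transverse field. For Gaussian and for binary couplings we prove that (i) the free energy and the ground-state energy converge, the former to a variational formula with one radius per Matsubara frequency; (ii) at optimal radii the Parisi order parameter can be taken independent of imaginary time; (iii) the normal phase ends exactly where $(1+\sqrt\alpha)\beta J\chi=1$, with $\chi$ the susceptibility of one self-consistent atom, and Edwards–Anderson order is present at every larger coupling; (iv) the critical coupling stays bounded away from zero and infinity as the temperature vanishes. No static approximation or replica ansatz is used.

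***Introduction.*** Atoms in a cavity with many degenerate modes are described by

$$H=-\Gamma\sum_{i\le N}\sigma_i^x+\omega\sum_{\mu\le M}a_\mu^\dagger a_\mu-\sqrt{\frac{J\omega}{2N}}\sum_{i,\mu}\xi_{i\mu}\sigma_i^z(a_\mu+a_\mu^\dagger).\tag{1}$$

By $\omega=\infty$ we mean the quantum Hopfield model, in which the last two terms become $-\frac J{2N}\sum_\mu(\sum_i\xi_{i\mu}\sigma_i^z)^2$. Hepp and Lieb computed the free energy for finitely many modes, and obtained only bounds for infinitely many [1]. With random couplings and $M/N\to\alpha>0$ one expects a glass of atoms and photons [2–4], a regime now explored in confocal cavities [5]. Its description rests on the replica method, in the static approximation [6] or at finite Trotter number [7]. The rigorous limit for the quantum Hopfield model is known at $\alpha=0$ [8], and the classical case $\Gamma=0$ was solved recently [9,10].

For the quantum Sherrington–Kirkpatrick model there is a Parisi formula [11,12]. Its reduction to time-independent order parameters in [12] assumes a shift-invariant self-overlap. A glass line was computed for a self-overlap-corrected variant, and a paramagnetic region was found for the model itself [13]. Model (1) has two further difficulties: its covariance is not convex, and its annealed pressure is infinite for $\beta J\ge1$, even inside the normal phase. We determine its free energy and the boundary of its normal phase for all values of the parameters. The proofs are in the appendices.

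***The result.*** Let the $\xi_{i\mu}$ first be independent standard Gaussians. Fix $\alpha,\beta,\Gamma,J>0$ and $\omega\in(0,\infty]$, and put $d=\beta J$. Let $P_N$ be $N^{-1}\log\operatorname{Tr}e^{-\beta H}$ minus its value at $J=0$. With imaginary time rescaled to the unit circle,

$$e^{NP_N}=\mathbb E_{\sigma,z}\exp\Big(N^{-1/2}\sum_{i,\mu}\xi_{i\mu}\int_0^1\sigma_iz_\mu\,dt\Big).\tag{2}$$

The $\sigma_i$ are independent periodic $\pm1$ paths with flip rate $\beta\Gamma$. The $z_\mu$ are independent centered Gaussian fields, whose covariance $D$ has Fourier multipliers $d/[1+(2\pi k/\beta\omega)^2]$.

For odd $n\ge3$, let $\nu$ be the law of $n^{-1/2}(\sigma(t/n))_{t\in\mathbb Z_n}$, a ferromagnetic Ising ring. Let $A_\lambda$ be the stochastic circulant matrix with entries proportional to $\cosh\lambda(\frac12-\frac{|s-t|}n)$, with $A_\infty=1$. Set $D_n=dA_{\beta\omega}$ and $\Pi=A_0$, the projection on constants. A bar denotes the component along the unit constant vector, and $\bar X=\operatorname{tr}\Pi X$ for a matrix.

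A *path* is a sequence $0\preceq p_0\preceq\dots\preceq p_{r-1}$ of $n\times n$ matrices, viewed as a function on $[0,1)$ with $r$ equal steps. Its field $h$ is a sum of independent Gaussian vectors with covariances $p_0$ and $p_j-p_{j-1}$. With $m_j=j/r$, the Parisi recursion is

$$X_{j-1}=m_j^{-1}\log\mathbb E\,e^{m_jX_j},\qquad F=\mathbb EX_0,\tag{3}$$

where step $j$ averages the $j$th vector. Let $\ell(K,p)$ be the value of $F$ for

$$X_{r-1}=\log\int\exp\big(h\cdot\sigma+\tfrac12\sigma\cdot(K-p_{r-1})\sigma\big)\,\nu(d\sigma).$$

For $U\succ p_{r-1}$ put $\Delta_j=U-\frac1r\sum_lp_{\max(j,l)}$ and

$$2S(U,p)=\operatorname{tr}\Delta_0^{-1}p_0+\sum_{j\ge1}\frac1{m_j}\log\frac{\det\Delta_{j-1}}{\det\Delta_j}+\log\frac{\det\Delta_{r-1}}{\det U},\tag{4}$$

$$2I(U)=\operatorname{tr}D_n^{-1}U-n-\log\det D_n^{-1}U.\tag{5}$$

Then $P_N$ converges almost surely and in mean to a number $P$, with $|P-P^{(n)}|=O(n^{-1/2})$ and

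$$P^{(n)}=\max_U\inf_p\big\{\ell(\alpha U,\alpha p)+\alpha S(U,p)-\alpha I(U)\big\}.\tag{6}$$

The maximum runs over positive definite circulants, that is, over one squared radius per Matsubara frequency. There is a maximizer at which the infimum is unchanged when restricted to *static* paths $p=\rho\Pi$, with $\rho$ scalar. The ground-state energy per atom also converges.

***The mechanism.*** The first step conditions the photons on their self-overlap $U$. This is a matrix version of the radial decomposition used for the classical model in [9,10], and it produces the cost $I$. The entropy $S$ is the Crisanti–Sommers functional of vector spherical spins [14].

The second step solves the model at fixed $U$. We restrict the atoms to permutation orbits, as in [15,16]. There the overlap concentrates, by the Brascamp–Lieb argument of Aronow and Lopatto [17]. We then interpolate adaptively, as in [18], and obtain the lower bound from Brouwer's theorem. Only the photon functional has to be convex.

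The third step uses the quantum structure. Positivity of the transfer operator makes $U$ circulant and $p$ static. It also shows that the effective atom is a *ferromagnet* in imaginary time. Correlation inequalities then apply to it, although the original couplings are frustrated.

***Phase diagram.*** For a nonnegative convolution kernel $K$, let $C[K](t)$ be the correlation $\langle\sigma(0)\sigma(t)\rangle$ of one path reweighted by $e^{\frac12(\sigma,K\sigma)}$. Consider the one-atom equations

$$C=C[\alpha W],\qquad W=(D^{-1}-C)^{-1}=D+DCD+\cdots.\tag{7}$$

Iteration from $C^{(0)}=0$ gives an increasing sequence $C^{(l)}$. The couplings for which

$$\int_0^1C^{(l)}dt\le\chi_c:=\frac1{(1+\sqrt\alpha)d}\qquad\text{for all }l$$

form an interval $(0,J_c]$. On it the iterates converge to a solution $(C^*,W^*)$ of (7). With $\chi^*=\int C^*$, the endpoint satisfies

$$(1+\sqrt\alpha)\,\beta J_c\,\chi^*=1.\tag{8}$$

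This is the analogue of the Bray–Moore and Miller–Huse criterion [19]. For all $J\le J_c$,

$$P=\log\mathbb E_\sigma e^{\frac\alpha2(\sigma,W^*\sigma)}-\frac\alpha2\operatorname{tr}\big[W^*C^*+\log(1-DC^*)\big].\tag{9}$$

To detect order, add to the exponent in (2) the weak drive $\sum_\mu(bg_\mu\bar z_\mu+\frac\kappa2\bar z_\mu^2)$. Here $\bar z_\mu=\int z_\mu$, and the $g_\mu$ are quenched standard Gaussians. The limit pressure $P(\kappa,b)$ is convex. At its points of differentiability, hence for almost all small $\kappa,b>0$, integration by parts gives the Edwards–Anderson parameter of the photons:

$$\mathfrak q=\lim_N\frac1M\sum_\mu\mathbb E\langle\bar z_\mu\rangle^2=\frac1\alpha\Big(2\partial_\kappa P-\frac{\partial_bP}b\Big).$$

As $(\kappa,b)\to0$,

$$\mathfrak q=O(b^2)\quad(J<J_c),\qquad\liminf\mathfrak q>0\quad(J>J_c).\tag{10}$$

The atoms freeze along with the photons, since $\langle\bar z_\mu\rangle$ is proportional to $N^{-1/2}\sum_i\xi_{i\mu}\langle\sigma_i^z\rangle+bg_\mu$. In particular, no first-order transition preempts (8). Finally,

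$$\frac{\Gamma\coth\beta\Gamma}{(1+\sqrt\alpha)^2}\le J_c\le\frac{\Gamma\coth\beta\Gamma}{1+\sqrt\alpha}.\tag{11}$$

Both phases therefore persist to arbitrarily low temperature, and the Hepp–Lieb threshold is recovered as $\alpha\to0$.

***Binary couplings.*** If the $\xi_{i\mu}$ are independent symmetric signs, single modes can condense. For a finitely supported real sequence $\mathbf m$, let $P(\mathbf m)$ be given by (6) with the quenched term $(\mathbf m\cdot\xi')\bar\sigma$ added to the exponent defining $\ell$. Here $\xi'$ is a sequence of independent signs. The limit pressure is

$$P^\pm=\sup_{\mathbf m}\big\{P(\mathbf m)-|\mathbf m|^2/2d\big\},\tag{12}$$

and (9) and (10) hold with the same $J_c$.

***Discussion.*** Equations (6)–(12) give the free energy and the normal phase of both models. Three questions are left open. We do not determine the pattern of replica symmetry breaking above $J_c$, nor the boundary between glass and retrieval inside (12). We also do not know whether matrix paths are needed to select the radii in (6).

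## Appendix A. Time slicing and hierarchical fields

Throughout, $c$ is a constant that may change from line to line, and we write $\alpha$ for $M/N$. Between matrices, $\ge$ is entrywise and $\succeq$ is the semidefinite order. For paths, $(a,p)=\frac1r\sum_j\operatorname{tr}a_jp_j$.

*(a) Slicing.* The sliced model has $\sigma_i\sim\nu$, $z_\mu\sim\mathcal N(0,D_n)$ and energy $N^{-1/2}\sum\xi_{i\mu}\sigma_i\cdot z_\mu$. Integrate out $z$ in both models, drive included. The terms independent of $\sigma$ agree. The remaining exponents are bounded by $cwN$, where $w=1+(\|\xi\|^2+|g|^2)/N$.

If the paths flip $\mathcal N$ times in total, sampling moves $\sigma$ by at most $2\sqrt{\mathcal N/n}$ in $L^2$. Also $D_n$ is within $c/n$ of the compression of $D$ to step functions. So the exponents differ by at most $cw(N+\mathcal N)/\sqrt n$. The entropy inequality gives $\langle\mathcal N\rangle\le cwN$ in both Gibbs measures. By Jensen's inequality, the pressures differ by at most $cw^2/\sqrt n$.

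It thus suffices to prove convergence at fixed $n$. The ground-state energy $E_0$ is then handled by

$$-\beta E_0\le\log\operatorname{Tr}e^{-\beta H}\le(1-\beta)E_0+\log\operatorname{Tr}e^{-H}.$$

*(b) The recursion.* Let $\mathcal H(x)=\sum_jg_j\cdot v_j(x)+V(x)$, with independent standard Gaussian vectors $g_j$, and apply (3) to $X_{r-1}=\log\int e^{\mathcal H}d\lambda$. Let $\mathsf P$ be the law of $(g,x)$ with density

$$\exp\Big(\mathcal H-\frac1r\sum_jX_j\Big)\tag{A1}$$

relative to the Gaussian measure times $\lambda$. Under $\mathsf P$, $g_0$ keeps its law, and $g_j$ is tilted by $e^{m_j(X_j-X_{j-1})}$. Write $\mathsf E_j$ for conditioning on $g_0,\dots,g_j$. A *level-$j$ pair* consists of two independent samples $x,x'$ given these variables.

Put $\mathsf c_j(x,x')=\sum_{l\le j}v_l(x)\cdot v_l(x')$. A field is *corrected* if half its variance is subtracted from $\mathcal H$. We use four facts, for configurations of norm $O(\sqrt N)$.

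**(F1)** When the covariance of a corrected field varies, $\dot F=-\frac1{2r}\sum_j\mathsf E\,\dot{\mathsf c}_j(x,x')$, the $j$th term being taken over a level-$j$ pair [20].

**(F2)** Hence moving every configuration by at most $\delta\sqrt N$ changes $F$ by $O(\delta N)$.

**(F3)** $X_0$ has Gaussian concentration on the scale $\sqrt N$. For a partition into cells, $e^{m_1X_0}\le\sum e^{m_1X_0(\text{cell})}$, by subadditivity of powers at most one.

**(F4)** Restricting $x$ to a set whose $\mathsf P$-probability tends to one changes $F$ by $o(N)$. Indeed, let $Y_j\le1$ be the ratio of the restricted $e^{X_j}$ to the original one. Then $Y_{r-1}\to1$ in probability, and $Y_{j-1}^{m_j}\ge\mathsf E_{j-1}Y_j$. So $Y_0\to1$, and concentration concludes.

In particular $\partial_K\ell=\frac12\mathsf E\sigma\sigma^T$ and $d_p\ell=-\frac12(q,dp)$, where $q_j=\mathsf E[\mathsf E_j\sigma\,\mathsf E_j\sigma^T]$. Also $\ell$ is convex in $K$, with second derivative in a direction $K'$ at most $\|K'\|^2/4$.

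*(c) The photon entropy.* Put $B_j=\Delta_j^{-1}$. Differentiating (4) gives

$$d_pS=\tfrac12(a,dp),\qquad\partial_US=\tfrac12(B_{r-1}-a_{r-1}-U^{-1}),$$

where $a$ is the path defined by

$$a_0=B_0p_0B_0,\qquad a_j-a_{j-1}=\frac{B_j-B_{j-1}}{m_j}=B_{j-1}(p_j-p_{j-1})B_j.\tag{A2}$$

Let $\zeta_j=1/m_j-1/m_{j+1}$ for $1\le j<r$, so that $\sum\zeta_j=r-1$. Then $p_0=U-r\Delta_0+\sum\zeta_j\Delta_j$ and

$$2S=\operatorname{tr}B_0p_0+r\log\det\Delta_0-\sum\zeta_j\log\det\Delta_j-\log\det U.$$

Differentiate twice along a line in $p$, and use $B_j\succeq B_0$ and $p_0\succeq0$. With $|X|_0^2=\operatorname{tr}(B_0X)^2$, this gives

$$2\ddot S\ge|\dot\Delta_0|_0^2+\sum\zeta_j|\dot\Delta_j-\dot\Delta_0|_0^2.$$

So $S$ is strongly convex in $p$.

Conversely, given a path $a$, put $B_{r-1}=\Lambda$ and define the other $B_j$ from (A2). If $B_0\succ0$, the recursion for the measure $(2\pi)^{-n/2}e^{-z\cdot\Lambda z/2}dz$ in the field of $a$ has value $f$, where

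$$2f=\operatorname{tr}B_0^{-1}a_0+\sum_{j\ge1}\frac1{m_j}\log\frac{\det B_j}{\det B_{j-1}}-\log\det\Lambda\ \ge-\log\det B_0.$$

Hence $f+\frac12\operatorname{tr}\Lambda U$ has a minimum in $\Lambda$. There $\mathsf Ezz^T=U$. Equivalently, the path $p^a$ obtained by solving (A2) for $p$ has $\Delta_j=B_j^{-1}$. Thus $p^a$ is the unique minimizer in

$$s(a)=\min_p\{S(U,p)-\tfrac12(a,p)\},\tag{A3}$$

and it is continuous in $a$.

Now let $z\in\mathbb R^{M\times n}$ be uniform on $\{z^Tz=MU\}$, with independent corrected fields of path $a$ on its rows. We claim that $F/M\to s(a)$. Take $M$ copies of the Gaussian problem above. By the law of large numbers and (F4), they may be restricted to a thin shell around $z^Tz=MU$. By (F2) and the volume of that shell,

$$F/M\to f+\tfrac12\operatorname{tr}(\Lambda-a_{r-1})U-\tfrac12(n+\log\det U).$$

For $p=p^a$, (A2) gives

$$\operatorname{tr}(B_jp_j-B_{j-1}p_{j-1})=\operatorname{tr}(a_j-a_{j-1})\Big(U-\frac1r\sum_{l\ge j}p_l\Big),$$

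with $p_{-1}=a_{-1}=0$. Summing, $\operatorname{tr}\Lambda p_{r-1}=\operatorname{tr}a_{r-1}U-(a,p)$. So the limit is $s(a)$. By (F1) the convergence is uniform on bounded sets.

## Appendix B. The variational formula

*(a) Orbits.* Fix $U\succ0$, and $y\in\mathbb R^{N\times n}$ with rows in the unit ball. Let $\sigma$ be a uniform row permutation of $y$, and let $z$ be uniform on $\{z^Tz=MU\}$.

Let $N\Psi(t,k,a)$ be the value of $F$ for the sum of three corrected terms:

- the interaction $\sqrt{t/N}\sum\xi_{i\mu}\sigma_i\cdot z_\mu$, placed at level $0$;
- fields of path $k$ on the atoms;
- fields of path $a$ on the photons.

We also add an isotropic photon field of variance $\epsilon=N^{-1/2}$ at each level. At fixed $r$ this changes $\Psi$ by $o(1)$.

Put $\hat z_j=\mathsf E_jz$ and $p_j=\mathsf E\hat z_j^T\hat z_j/M$. Define $q_j$ from $\sigma$ in the same way, dividing by $N$. These are paths, and $q$ lies in the compact convex set $\mathcal A$ of paths of trace at most one. For $r=L^2$ and large $N$ we claim that, uniformly in $y,t,k,a$,

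$$d\Psi=-\big[\tfrac\alpha2(q,p)+O(r^{-1/4})\big]dt-\tfrac12(q,dk)-\tfrac\alpha2(p,da).\tag{B1}$$

By (F1) and Cauchy–Schwarz, it suffices to prove that level-$j$ pairs satisfy

$$\frac1r\sum_j\mathsf E\big|z^Tz'/M-p_j\big|^2\le c/L.\tag{B2}$$

*(b) Concentration.* Let $Q_j$ be the Hessian of $X_j$ in an external field acting on $z$. Then $Q_{r-1}=\operatorname{Cov}_{r-1}z$ and

$$Q_{j-1}=\mathsf E_{j-1}Q_j+m_j\operatorname{Cov}_{j-1}\hat z_j.\tag{B3}$$

Hence $\operatorname{Cov}_jz\preceq Q_j/m_{j+1}$. Let $\gamma$ be the standard Gaussian vector carrying the extra field at level $j\ge1$. Integration by parts gives

$$\operatorname{Cov}_{j-1}(\gamma,\hat z_j)=\sqrt\epsilon\,Q_{j-1},\qquad\operatorname{Cov}_{j-1}\gamma=1+m_j\epsilon Q_{j-1}.\tag{B4}$$

Cauchy–Schwarz along a top eigenvector of $Q_{j-1}$ yields

$$\|Q_{j-1}\|\le\epsilon^{-1}+2\mathsf E_{j-1}|\hat z_j-\hat z_{j-1}|^2.$$

Summing the martingale increments, $\sum_j\mathsf E\|Q_j\|\le cN$.

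By Hölder's inequality, each $X_j$ is jointly convex in $g$ and the external field. By (A1), given $x=(\sigma,z)$, the vector $g$ has density $e^{-\mathcal V}$ with $\nabla^2\mathcal V=1+\frac1r\sum_j\nabla_g^2X_j$. The Brascamp–Lieb inequality [21] states that

$$\operatorname{Var}f\le\mathsf E\,\nabla f\cdot(\nabla^2\mathcal V)^{-1}\nabla f.$$

An entry of $z^T\hat z_j/M$ has the form $Y_j=\partial_vX_j/M$, where $v$ is an external field determined by $z$ and $|v|^2\le cM$. Split the levels into $L$ consecutive blocks of length $L$, and let $Y_B$ be the average of $Y_j$ over a block $B$. Convexity gives $(\partial_w\partial_vX_j)^2\le\partial_w^2X_j\;v\cdot Q_jv$ for every direction $w$ in $g$-space. Therefore

$$\operatorname{Var}(Y_B\mid x)\le\frac cM\sum_{j\in B}\mathsf E\big[\|Q_j\|\,\big|\,x\big].$$

The group $S_N\times O(M)$ acts transitively on $x$ and preserves $\mathsf P$ and $Y_B$. So $\mathsf E[Y_B\mid x]$ is constant, and $\sum_B\operatorname{Var}Y_B\le c$.

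The mean square oscillations of $Y_j$ within the blocks also sum to at most $c$, because $\hat z_j$ is a martingale. Thus $\frac1r\sum_j\operatorname{Var}Y_j\le c/L$. Finally,

$$\mathsf E|z^T(z'-\hat z_j)/M|^2\le c\min\Big\{1,\frac{\mathsf E\|Q_j\|}{Mm_{j+1}}\Big\}.$$

Use the first bound for $j<L$ and the second for $j\ge L$. This proves (B2).

*(c) Upper bound.* Fix a path $a'$. By A(c),

$$\Psi(0,k,a)=\psi_y(k)+\alpha s(a)+o(1),$$

where $\psi_y$ is the atomic part. Below, $q^t,p^t$ are the overlaps at time $t$. The adaptive trajectories are built by Euler steps starting from $t=1$. At fixed $N$, the mesh can be so small that it contributes an error at most $1/N$. We omit errors $O(r^{-1/4})+o(1)$.

For a trial path $p$, take $k(t)=\alpha(1-t)p$ and $a(t)=a'+\int_t^1q^sds$. By (B1), $d\Psi/dt=\frac\alpha2(q^t,p)$. Then (A3) gives

$$\Psi(1,0,a')\le\psi_y(\alpha p)+\alpha S(U,p)-\tfrac\alpha2(a',p).\tag{B5}$$

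The atomic configurations split into polynomially many orbits, indexed by their empirical laws. Undo the correction of the interaction and add the logarithmic $\nu^{\otimes N}$-weight of the orbit. Then $N\psi_y(\alpha p)$ becomes the value of $N$ copies of the problem $\ell(\alpha U,\alpha p)$, restricted to that orbit. This is at most $N\ell$.

By (F3), and after refining the steps of $p$ to let $r\to\infty$, the pressure at fixed $U$ is asymptotically at most

$$\inf_p\{\ell(\alpha U,\alpha p)+\alpha S(U,p)-\tfrac\alpha2(a',p)\}.\tag{B6}$$

*(d) Lower bound.* For $a\in\mathcal A$ put $\tilde p=p^{a'+a}$. Let $\pi$ be the $\mathsf P$-law of $\sigma$ in the problem $\ell(\alpha U,\alpha\tilde p)$. Order the finite alphabet, and let $y_i$ be the average of the quantile function of $\pi$ over $[\frac{i-1}N,\frac iN]$. Then $y$ is continuous in $a$. It differs in boundedly many rows from a configuration with empirical law $\pi+O(1/N)$.

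Take $a(t)=a'+(1-t)a$ and $k(t)=\alpha\int_t^1p^sds$, and put $\hat p=\int_0^1p^sds$. Now $d\Psi/dt=\frac\alpha2(a,p^t)$. By (F1),

$$\psi_y(\alpha\hat p)-\psi_y(\alpha\tilde p)=-\tfrac\alpha2(\tilde a,\hat p-\tilde p)\qquad\text{for some }\tilde a\in\mathcal A.$$

Hence

$$\Psi(1,0,a')=\psi_y(\alpha\tilde p)+\alpha S(U,\tilde p)-\tfrac\alpha2(a',\tilde p)+\tfrac\alpha2(a-\tilde a,\hat p-\tilde p).$$

The map sending $a$ to the orthogonal projection of $a+\hat p-\tilde p$ onto $\mathcal A$ is continuous. At a fixed point, which exists by Brouwer's theorem, the last term is nonnegative.

Pass to a subsequence along which these fixed points converge. By the law of large numbers and (F2)–(F4), restricting the $N$ one-atom problems to the chosen orbit costs $o(N)$. So (B6) is also a lower bound.

*(e) The radii.* Under the Gaussian law, $U=z^Tz/M$ has density $e^{-MI(U)+o(M)}$. Given $U$, the matrix $z$ is uniform on its orbit. Cover the values of $U$ by small cells and apply (F2) and (F3). Large or nearly singular $U$ are negligible, since the energy is $O(N\sqrt{\operatorname{tr}U})$, while $I$ grows linearly and diverges at singular matrices.

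We may also add the energy $\sum_\mu(bg_\mu\bar z_\mu+\frac12z_\mu\cdot Kz_\mu)$, for any symmetric $K\prec D_n^{-1}$. The resulting limit is

$$P^{(n)}(K,b,a')=\max_{U\succ0}\inf_p\{\mathcal F(U,p)-\tfrac\alpha2(a',p)\},\tag{B7}$$

$$\mathcal F=\ell(\alpha U,\alpha p)+\alpha S-\alpha I+\tfrac\alpha2\operatorname{tr}KU+\tfrac\alpha2b^2\bar\Delta_0.$$

For $a'=0$, concentration makes the convergence almost sure.

## Appendix C. Invariance in imaginary time

Take

$$K=\kappa\Pi+\sum_{\lambda=1}^{(n+1)/2}\theta_\lambda A_\lambda.$$

These $A_\lambda$ span the symmetric circulants, because their eigenvalues form a rescaled Cauchy matrix. Choose small positive $(\kappa,\theta,b)$ at which the convex function $P^{(n)}$ is differentiable. The matrix $D'=(D_n^{-1}-K)^{-1}$ has strictly positive entries.

The $\theta_\lambda$ term is generated by coupling each $z_\mu$, with strength $\sqrt{\theta_\lambda}$, to an auxiliary Gaussian ring of covariance $A_\lambda$. The $\kappa$ term is generated by an annealed static field. All the rings have ferromagnetic nearest-neighbour couplings. So, given the static fields, the partition function is $\operatorname{Tr}T^n$ with $T\succeq0$.

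*(a) The radius matrix is circulant.* Let $U$ be a maximizer of (B7) with $a'=0$. Replace one coupling $\sqrt{\theta_\lambda}$ by the time-dependent coupling $v_t=\sqrt{\theta_\lambda}(1+\delta f_t)$, where $\sum_tf_t=0$.

By Hölder's inequality for traces, the new pressure is at most the average over $t$ of the pressures with $\theta_\lambda$ replaced by $v_t^2$. By differentiability, this average is $P^{(n)}+o(\delta)$. By (B7), the new pressure is at least

$$P^{(n)}+\alpha\theta_\lambda\delta\sum_{s,t}f_s(A_\lambda)_{st}U_{st}+O(\delta^2).$$

Both signs of $\delta$ are allowed. So $\sum_tA_{st}U_{st}$ is independent of $s$ for every symmetric circulant $A$.

For each lag $\tau$, the function $u(s)=U_{s,s+\tau}$ therefore has $u(s)+u(s-\tau)$ constant. As $n$ is odd, $u$ is constant. Thus $U$ is circulant. It is also unique, since $\alpha\operatorname{tr}A_\lambda U=2\partial_{\theta_\lambda}P^{(n)}$.

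*(b) The path is static.* Put $\rho_*=n\min_tU_{0t}$. Fix a large $\Theta$ and a small rational $\eta$, and take

$$a'=\epsilon\big[\mathbf 1_{[1-\eta,1)}\Pi+\Theta(1-\Pi)\big].$$

We claim that, as $\epsilon\to0$,

$$P^{(n)}(K,b,a')\ge P^{(n)}-\tfrac\alpha2\epsilon\,(\eta\rho_*+o(1)).\tag{C1}$$

Switch on the static part first. Its correction only lowers $\kappa$, so the transfer operator is retained. Positivity of $T$ gives $\langle z_\mu(0)z_\mu(t)\rangle\ge\langle z_\mu(0)\rangle^2$. By Jensen's inequality,

$$0\le\bar p_j\le n\,\mathsf E(z^Tz)_{0t}/M\qquad\text{for all }j,t.$$

The matrix $\mathsf Ez^Tz/M$ is circulant. It tends to $U$ as $N\to\infty$ and then $\epsilon\to0$, by convexity in $\theta$ and differentiability. Thus $\rho_*\ge0$, and (F1) bounds the loss as in (C1).

For the second part we use Gaussian domination [22]. In the presence of any static fields, $\langle e^{f\cdot\sigma}\rangle\le e^{c|f|^2}$ whenever $f\Pi=0$. Indeed, shifting the increments of $\sigma$ in the nearest-neighbour Gaussian weight inserts unitary operators between the factors of the transfer operators. By Hölder's inequality this cannot increase the trace.

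Given $\sigma$, the field $z$ is Gaussian with circulant covariance. Hence

$$\langle e^{f\cdot z}\rangle\le e^{c_\xi|f|^2/2},\qquad c_\xi=c(1+\|\xi\|^2/N),$$

for the same $f$. Now add a corrected nonstatic field $\sqrt{\epsilon'}g'$, with $\epsilon'\le\Theta\epsilon$. Let $\tilde z$ be the nonstatic part of the new Gibbs mean. The relative entropy of the new measure with respect to the old one is at least $|\tilde z|^2/2c_\xi$. By Jensen's inequality it is at most $\sqrt{\epsilon'}|g'||\tilde z|+\epsilon'c_\xi nM/2$. So $\mathsf E|\tilde z|^2=O(\epsilon N)$. By (F1), this part costs $O(\epsilon^2)$, which proves (C1).

Let $U_\epsilon$ maximize (B7) for this $a'$. By uniqueness, $U_\epsilon\to U$. Choose $p$ within $\epsilon^2$ of $\inf\mathcal F(U_\epsilon,\cdot)$. Then (B7) and (C1) give $\mathcal F(U_\epsilon,p)\to P^{(n)}$ and

$$\Theta\int\operatorname{tr}(1-\Pi)p+\int_{1-\eta}^1\bar p\le\eta\rho_*+o(1).$$

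Transport $p$ to $U$ by congruence with $U^{1/2}U_\epsilon^{-1/2}$, which preserves $S$. Let $\epsilon\to0$, then $\Theta\to\infty$ and $\eta\to0$. We obtain a minimizing sequence at $U$ whose $L^1$ distance from $p'=\min(\bar p,\rho_*)\Pi$ tends to zero.

Replacing $p$ by $p'$ changes $\ell$ by $o(1)$. It does not increase $S$, because $S$ is convex and its gradient at $p'$ is static and nonnegative. So static paths with $\rho\le\rho_*$ suffice. Letting $(\kappa,\theta,b)\to0$, and transporting the paths again, proves (6) and the statement following it.

*(c) The scalar equations.* Let $\rho$ minimize $\mathcal F(U,\cdot)$ among static $r$-step paths with $\rho\le\rho_*$. Let $r\to\infty$ through the factorials. The matrix $W=U-\rho_{r-1}\Pi$ satisfies $W\ge0$. It also satisfies $W\succeq c$, since $\rho_*<\bar U$.

The one-atom problem now has a scalar field $x$ and terminal function

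$$\phi(x)=\log\int e^{x\bar\sigma+\frac\alpha2\sigma\cdot W\sigma}\nu(d\sigma).$$

Its overlaps are static. Write

$$C=\mathsf E\sigma\sigma^T,\quad q_j=\mathsf E(X_j')^2,\quad\gamma_j=\mathsf EX_j'',\quad\delta_j=\bar\Delta_j,\quad G=C-q_{r-1}\Pi.$$

The matrix $G$ is the mean covariance of $\sigma$ given $x$. So $G\ge0$, by the FKG inequality.

The pressure at fixed $U'$ is convex in $U'^{1/2}$. Since $U$ is a maximizer, it follows that

$$\inf\mathcal F(U',\cdot)\ge P^{(n)}-c|U'-U|^2\qquad\text{near }U.$$

The function $\mathcal F(\cdot,\rho)$ lies above this infimum and touches it at $U$ up to $o(1)$. Its second derivatives are bounded uniformly in $r$. Hence its gradient at $U$ is $o(1)$. With $a$ the scalar path from (A2), this reads

$$W^{-1}=D'^{-1}-G'+o(1),\qquad G'=C+(b^2-a_{r-1})\Pi.$$

Lowering together all levels with $\rho_j=\rho_{r-1}$ shows that $a_{r-1}\le q_{r-1}+b^2$; this is trivial if $\rho=0$. So $G'\ge G\ge0$, and

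$$W=D'+D'G'W+o(1)\ge D'-o(1)>0.$$

The constraint $\rho\le\rho_*$ is therefore inactive for large $r$. The first-order condition and the scalar case of (A3) then give $a=q+b^2$. Using also (B3), we obtain

$$\rho_0=\delta_0^2(q_0+b^2),\qquad\rho_j-\rho_{j-1}=\delta_{j-1}\delta_j(q_j-q_{j-1}),\tag{C2}$$

$$W^{-1}=D'^{-1}-G+o(1),\qquad\delta_j^{-1}=\bar D'^{-1}-\gamma_j+o(1).\tag{C3}$$

The same touching argument in $b$ gives $\alpha b\delta_0\to\partial_bP^{(n)}$. Also $\alpha\bar U=2\partial_\kappa P^{(n)}$ and $\int\rho=\bar U-\delta_0$. Gradients of convex functions converge at points where the limit is differentiable. Hence

$$\int\rho\to\mathfrak q\tag{C4}$$

when $r\to\infty$, and then $n\to\infty$ along differentiability points approaching $(\kappa,0,b)$ with $\theta\to0$ sufficiently fast.

## Appendix D. The critical line

For a circulant let $\|A\|_1=\sum_t|A_{0t}|$; in continuous time use the total variation of the kernel. This norm is submultiplicative. Put

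$$\mathcal W(G)=(D_n^{-1}-G)^{-1},\qquad\mathcal TG=C[\alpha\mathcal W(G)],\qquad w_c=(d^{-1}-\chi_c)^{-1}.$$

Then $\sqrt\alpha\,w_c\chi_c=1$. By Griffiths' inequality, $\mathcal T$ is increasing on nonnegative kernels. Since $\|C[K]-C[K']\|_1\le\|K-K'\|_1$, it is Lipschitz where $\|G\|_1$ is bounded away from $1/d$, uniformly in $n$. On such kernels the sliced map converges to the continuous one, because $D_n\to D$ strongly and the sampled paths converge in $L^2$.

*(a) A Simon–Lieb inequality in a field.* Let $G[K,x]$ be the covariance of $\sigma$ under $\nu$ tilted by $e^{x\bar\sigma+\frac12\sigma\cdot K\sigma}$. For $K,K'\ge0$ we claim

$$G[K,x]\le C[K']+C[K']\,(K-K')_+\,G[K,x],\tag{D1}$$

with the positive part taken entrywise. This is a variant of [23].

We use random currents [24]. The switching lemma says that, for a current on a graph and a second one on a subgraph, two sources can be moved from the second to the first. The price is the indicator that their sum connects these sources within the subgraph.

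First let $x=0$ and $K\ge K'$, and represent $K-K'$ by extra parallel edges. By switching, $(C[K]-C[K'])_{uv}$ is a sum over a $K$-current with sources $u,v$ and a sourceless $K'$-current, on the event that the $K'$-edges do not connect $u$ to $v$. By parity, an extra edge $ww'$ carrying current leaves the $K'$-cluster of $u$ at $w$. Remove one unit from that edge, and switch the sources $u,w$. This bounds the sum by

$$\sum_{w,w'}C[K']_{uw}(K-K')_{ww'}C[K]_{w'v}.$$

Next, by symmetry take $x\ge0$ and represent the field by a ghost vertex. Switching writes $G[K,x]_{uv}$ as a sum over two currents, with sources $\{u,v\}$ and $\emptyset$, in which $u$ is not connected to the ghost. Conditioning on the cluster of the ghost gives $G[K,x]=\mathbb E\,C_\Lambda[K]$. Here $C_\Lambda$ is the zero-field correlation on the complement $\Lambda$ of that cluster, and the law of $\Lambda$ does not depend on $u,v$.

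Apply the zero-field inequality in $\Lambda$ with $\min(K,K')$. Bound $C_\Lambda[\min(K,K')]$ by $C[K']$, and average over $\Lambda$. This proves (D1). The zero-field case passes to continuous time by slicing.

*(b) The one-atom equations.* Each iterate $C^{(l)}$ is increasing and continuous in $J$, while $\chi_c$ decreases. This gives the interval $(0,J_c]$, and $\chi^*<\chi_c$ for $J<J_c$.

A free atom has $\chi_0=\tanh(\beta\Gamma)/\beta\Gamma\le\|C^{(1)}\|_1$, which gives the upper bound in (11). If $\|C^{(l)}\|_1\le\chi_c$, then (D1) with $K'=0$ gives

$$\|C^{(l+1)}\|_1\le\chi_0+\alpha\chi_0w_c\|C^{(l+1)}\|_1.$$

This implies $\|C^{(l+1)}\|_1\le\chi_c$ when $\chi_0d(1+\sqrt\alpha)^2\le1$, which is the lower bound.

Suppose that $\chi^*<\chi_c$ at $J_c$. With $w^*=\|W^*\|_1$ we then have $\alpha(w^*\chi^*)^2<1$. At a coupling $J$ slightly above $J_c$, (D1) shows that $y_l=\|(C^{(l)}-C^*)_+\|_1$ satisfies

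$$y_{l+1}\le\alpha(w^*\chi^*)^2y_l+O(y_l^2+J-J_c).$$

All $y_l$ remain small, contradicting the definition of $J_c$. This proves (8).

*(c) An a priori bound.* From now on, $\varepsilon$ denotes errors that become arbitrarily small when $n$ is large, $\kappa$ is small, $\theta$ is then small, and $r$ is then large.

The level-zero field is Gaussian with variance $\alpha\rho_0$. Bessel's inequality gives $q_0\ge\alpha\rho_0\gamma_0^2$. Since $b>0$, (C2) forces $\sqrt\alpha\,\delta_0\gamma_0<1$. Both sequences decrease with $j$, so (C3) yields, at every coupling,

$$\|G\|_1=\gamma_{r-1}\le\gamma_j\le\chi_c+\varepsilon,\qquad\delta_j\le w_c+\varepsilon.\tag{D2}$$

*(d) The normal phase.* Let $J<J_c$. Let $\hat C$ be the sampled version of $C^*$, and $\hat W=\mathcal W(\hat C)$. Then $\|\mathcal T\hat C-\hat C\|_1\le\varepsilon$ and

$$\mathcal W(G)-\hat W=\mathcal W(G)(G-\hat C)\hat W.$$

Average (D1) over $x$, with $K=\alpha W$ and $K'=\alpha\hat W$. By (C3) and (D2),

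$$\|(G-\hat C)_+\|_1\le\alpha\chi^*w^*\chi_cw_c\,\|(G-\hat C)_+\|_1+\varepsilon.\tag{D3}$$

The factor equals $\sqrt\alpha\chi^*w^*<1$. So $(G-\hat C)_+$ and $(W-\hat W)_+$ have norm at most $\varepsilon$. Another application of (D1) gives, for any fixed $\chi'\in(\chi^*,\chi_c)$,

$$0\le\phi''(x)\le\chi'\qquad\text{for all }x.$$

We now show that $\rho$ is constant. Otherwise let $j\ge1$ be its last jump, so that $X_j=\phi$. As $\phi'$ is increasing and $\chi'$-Lipschitz, integration by parts as in (B4) gives

$$q_j-q_{j-1}=\mathsf E\operatorname{Var}_{j-1}\phi'(x)\le\chi'\,\mathsf E\operatorname{Cov}_{j-1}(x,\phi'(x))=\alpha\chi'\gamma_{j-1}(\rho_j-\rho_{j-1}).$$

By (C2) and (D2),

$$\rho_j-\rho_{j-1}\le(\chi'/\chi_c+\varepsilon)(\rho_j-\rho_{j-1}),$$

which is impossible.

Hence $X_0=\phi$ and $q_0\le\alpha\chi'^2\rho_0$. Equation (C2) then gives $\rho_0\le cb^2$, uniformly in large $n$ and small $\kappa$. With (C4), this is the first half of (10).

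At fixed large $n$, let $r\to\infty$ and then $(\kappa,\theta,b)\to0$. We obtain a solution $C_n=\mathcal TC_n$ with $\|C_n\|_1\le\chi_c$, and

$$P^{(n)}=\ell(\alpha W_n,0)-\alpha I(W_n),\qquad W_n=\mathcal W(C_n).$$

This is the sliced form of (9). Estimate (D3) now holds in both directions, so $\|C_n-\hat C\|_1\to0$. The operators $C_n$ and $C^*$ are positive and have trace one, so $C_n\to C^*$ in trace norm as well. This proves (9) for $J<J_c$. At $J_c$ it follows by continuity and monotone convergence.

*(e) The ordered phase.* Let $J>J_c$, and let $l$ be the first index with $\|C^{(l)}\|_1>\chi_c$. Put $R=\int\rho$; we may assume $R\le1$. Let $G_0=C-(\int q)\Pi$.

Then $G_0\ge0$ and $\|G_0\|_1=\gamma_0\le\chi_c+\varepsilon$. By (C3), $U-R\Pi=\mathcal W(G_0)$ up to $\varepsilon$. Also $\int q\le cR$ by (C2), since $\delta_j\ge d-\varepsilon$.

By (F1), $|\ell(K,\alpha\rho\Pi)-\ell(K,0)|\le\alpha R/2$ for every $K$. Both functions have uniformly bounded second derivatives in $K$. Comparing their gradients gives $\|C-C[\alpha U]\|_1\le c\sqrt R$. Griffiths' inequality now yields

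$$\|(\mathcal TG_0-G_0)_+\|_1\le c\sqrt R+\varepsilon.$$

Since $\mathcal T$ is increasing and Lipschitz, $l$ iterations from $0\le G_0$ give

$$\|C^{(l)}\|_1\le\chi_c+c_l\sqrt R+\varepsilon.$$

So $R$ is bounded below, uniformly in large $n$ and small drives. With (C4), this completes the proof of (10).

## Appendix E. Binary couplings

*(a) Gaussian couplings in a field.* Give atom $i$ the field $h_i=\mathbf m\cdot\xi_i'$. Group the atoms according to the finitely many signs involved, and use one orbit in each group. Appendices B and C then apply with $\ell$ averaged over $\xi'$. Bound (D2) and the arguments in D(d) that give $\phi''\le\chi'$ and a constant $\rho$ hold in any static field.

For $J<J_c$ we therefore have $X_0=\phi$. The function $h\mapsto\mathbb E\phi'(h+x)$ is odd and $\chi'$-Lipschitz. The touching argument of C(c), applied to the amplitude of $\mathbf m$, identifies the derivative in that amplitude. Integrating it gives, for small drives,

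$$P(\kappa,b;\mathbf m)\le P(\kappa,b;0)+\tfrac12\chi'|\mathbf m|^2.\tag{E1}$$

For $J>J_c$, the field changes $\ell$ by at most $|\mathbf m|$. Hence D(e) shows that $\mathfrak q+|\mathbf m|$ is bounded below.

*(b) Removing the condensed modes.* We adapt the reduction of [10], at fixed $n$. Since $\|\xi\|=O(\sqrt N)$, we may restrict to $|z|^2\le cN$. Call a mode large if $|z_\mu|>\delta\sqrt N$. There are at most $c/\delta^2$ large modes, hence polynomially many choices for their set.

Each restricted log-partition function is convex and $O(\sqrt N)$-Lipschitz in $\xi$. It therefore has Gaussian concentration on that scale [25], and we may fix the set.

For the other modes, interpolate the couplings as $\sqrt t\,\xi+\sqrt{1-t}\,\xi^{\rm Gauss}$. The first two moments agree. Changing one coupling by $u$ changes positive Gibbs averages by a factor at most $e^{2\delta|u|}$. Approximate integration by parts thus bounds the total error by the supremum over $t$ of

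$$cN^{-3/2}\sum_{i,\mu}\mathbb E\langle|z_\mu|^3\rangle\le c\delta N.$$

Write the large modes as $\sqrt N\mathbf m_\mu$, with $\mathbf m_\mu\in\mathbb R^n$. They act on the atoms as fields. Their cost per atom is at least $\frac12(d^{-1}-\kappa)\sum|\mathbf m_\mu|^2$, with equality for static vectors. By Hölder's inequality for traces, the pressure in a time-dependent field is at most the time average of the pressures in its instantaneous values. So static $\mathbf m$ suffice.

Drop the cutoff on the Gaussian modes and let $\delta\to0$. This gives the upper bound in

$$P^\pm(\kappa,b)=\sup_{\mathbf m}\{P(\kappa,b;\mathbf m)-\tfrac12(d^{-1}-\kappa)|\mathbf m|^2\}.\tag{E2}$$

For the lower bound, fix $\mathbf m$. With Gaussian couplings, the disorder-averaged law of $z$ is invariant under $O(M)$. So no mode is large, with probability tending to one, and by (F4) the cutoff costs $o(N)$. Reverse the interpolation to obtain equality in (E2).

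Only bounded $|\mathbf m|$ matter, and on such sets A(a) is uniform. Hence (E2) passes to $n\to\infty$, which proves (12).

*(c) The transition.* For $J<J_c$ and small $\kappa$ we have $\chi'<d^{-1}-\kappa$. By (E1), $P^\pm(\kappa,b)=P(\kappa,b)$ for all small drives. This gives the first half of (10), and gives (9) up to $J_c$ by continuity.

For $J>J_c$, take a differentiability point of $P^\pm$. The subgradients of nearly maximizing functions in (E2) approach its gradient. So the order parameter is a limit of values $\mathfrak q+|\mathbf m|^2/\alpha$, which are bounded below by (a). This gives the second half of (10).
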